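\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon_0}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lin}{\mathrm{lin}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[3D relativistic Vlasov--Maxwell: a short proof]{Regularity and long time behavior of the $3D$ relativistic Vlasov--Maxwell system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Wang's theorem that small, polynomially decaying data for the $3D$ relativistic Vlasov--Maxwell system produce global solutions with sharp decay and slowly growing top order energy. The main ingredient is an identity which expresses the Lorentz force through the Poincar\'e generators, with coefficients that solve wave equations. No modified vector fields, null frames, normal forms or Glassey--Strauss representation are needed for the a priori estimates.
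\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When collisions are rare enough to be ignored, a plasma is described by a density $f(t,x,v)$ of particles with position $x\in\R^3$ and momentum $v\in\R^3$, together with the field $F=(E,B)$ that they produce. Take the particle mass and the speed of light as units, and put $v^0=\sqrt{1+|v|^2}$, $\hat v=v/v^0$. The relativistic Vlasov--Maxwell system is
\begin{gather}
\p_tf+\hat v\cdot\nabla_xf+(E+\hat v\times B)\cdot\nabla_vf=0,\label{V}\\
\p_tE=\nabla\times B-4\pi j,\quad \p_tB=-\nabla\times E,\quad \nabla\cdot E=4\pi\rho,\quad\nabla\cdot B=0,\label{M}
\end{gather}
with source $(\rho,j)=J(f):=\int(1,\hat v)f\,dv$ and data $(f_0,F_0)$ at $t=0$.

Glassey and Strauss showed that a classical solution persists while its momentum support is bounded \cite{GS86}, and that small compactly supported data give global solutions \cite{GS87}. Schaeffer \cite{Sch} allowed unbounded momenta. All support assumptions were removed independently by Wang \cite{W} and Bigorgne \cite{B20}, who also obtained the decay of high order derivatives.

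Two shorter arguments have appeared since, and both allow a large field. Wei and Yang \cite{WY} study characteristics, and do not estimate derivatives of $f$. Bigorgne \cite{B25} estimates any number of derivatives in $L^\infty$, using a null frame, hierarchies of weighted norms and the Glassey--Strauss representation of the field. This is the work closest to ours; see \cite{CL} for a version with collisions and \cite{B26} for systems without null structure. The preprint \cite{OAI} proves global regularity for large data, but with $f_0$ compactly supported.

Our aim is an elementary proof of the whole of \cite[Theorem 1.1]{W}, including its top order $L^2$ estimate. We first explain the difficulty and how it is removed.

\subsection{The loss of a momentum weight}
Write $\p=\nabla_{t,x}$ and
\[
\tau=1+t+|x|,\qquad \sigma=1+|t-|x||,\qquad K_F=(E+\hat v\times B)\cdot\nabla_v .
\]
We use the vector fields of Klainerman \cite{K} and their lifts to phase space \cite{FJS},
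\begin{gather*}
S=t\p_t+x\cdot\nabla_x,\qquad \Omega=x\times\nabla_x,\qquad L=t\nabla_x+x\p_t,\\
\tilde\Omega=\Omega+v\times\nabla_v,\qquad \tilde L=L+v^0\nabla_v .
\end{gather*}
The letter $\Gamma$ denotes any of the eleven components of $\p,S,\Omega,L$, and $Z$ the corresponding component of $\p,S,\tilde\Omega,\tilde L$. Products are written $\Gamma^\alpha$, $Z^\alpha$, where $\alpha$ is a word of length $|\alpha|$.

Commuting \eqref{V} with $Z$ produces a term $K_Gf$, where $G$ is a derivative of $F$ and has size $(\tau\sigma)^{-1}$. Substituting $v^0\nabla_v=\tilde L-t\nabla_x-x\p_t$ leaves a coefficient of size $(v^0\sigma)^{-1}$. Along a trajectory $t-|x|$ may increase at a rate as small as $(v^0)^{-2}$, so this coefficient is too large by a factor $v^0$. In \cite{W} the factor is recovered by new vector fields and a normal form, and in \cite{B20,B25} by expanding the force in a null frame.

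\subsection{The null structure as an identity}
Using the rotations together with the boosts gives instead
\begin{equation}\label{key}
v^0K_F=E\cdot\tilde L-B\cdot\tilde\Omega-Q(F)\cdot\p,\qquad Q(F):=(x\cdot E,\ tE+x\times B).
\end{equation}
If $F$ solves \eqref{M}, then
\begin{equation}\label{waveQ}
\Box Q(F)=Q(\Box F)-8\pi J,\qquad \Box=\p_t^2-\Delta .
\end{equation}
Thus $Q(F)$ decays like a wave, although $F$ has been multiplied by $(t,x)$. We only need $|Q|\lesssim(\tau\sigma)^{-1/2}$. The coefficients of the commuted equation are then bounded by a small multiple of
\begin{equation}\label{lambda}
\frac{2}{v^0\sqrt{\tau\sigma}}\le\lambda:=\frac1{1+t}+\frac1{(v^0)^2\sigma},
\end{equation}
and the integral of $\lambda$ along any trajectory is logarithmic.

The quantity $Q(F)$ is the contraction of the Faraday tensor with $S$. It consists of the good null components of \cite{CK} and a bad component multiplied by $t-|x|$. The wave equation for $x\cdot E$ is classical \cite[\S9.7]{J}. We have not found \eqref{key} and \eqref{waveQ} used for this system before.

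\subsection{The remaining ingredients}
Huygens' principle bounds the top order derivatives of $F$ in $L^2$, with decay away from the light cone. The sharp decay of $J(f)$ comes from Duhamel's formula and one integration by parts in $v$. This is a form of the observation, used in \cite{W,B25}, that $\int f\,dx$ behaves better than $f$. To avoid logarithmic losses at top order we use a weight that is constant along the nonlinear characteristics; such weights are discussed in \cite{B26}.

From \cite{WY,B25} we borrow the use of $t-|x|$ as a parameter along characteristics. From \cite{B25} we also take the exchange of weights for decay in \eqref{trade}, and the observation that $\p f$ behaves better than $Zf$. The solution is constructed by iteration, as in \cite{GS87,WY}. No estimate from these papers is assumed.

\subsection{The main result}
Let $\|\phi\|_{X_m}=\||\xi|^{m+1}\nabla_\xi^m\hat\phi\|_{L^\infty}$, and put
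\[
y=x-t\hat v,\qquad z=(1+|y|^2+|v|^{20})^{1/2}.
\]

\begin{theorem}\label{main}
Let $N=200$ and $\delta\in(0,10^{-9}]$. Suppose that $(f_0,F_0)$ satisfies the two divergence equations in \eqref{M}, and that
\begin{multline}\label{hyp}
\sum_{k\le N}\|(1+|x|^2+(x\cdot v)^2+|v|^{20})^{30N}\nabla_{x,v}^kf_0\|_{L^2}\\
+\sum_{|\alpha|\le N}\Big(\|\Gamma^\alpha F(0)\|_{L^2}+\sum_{m=0}^3\|\Gamma^\alpha F(0)\|_{X_m}\Big)\le\e .
\end{multline}
Here $\Gamma^\alpha$ runs over products of $S,\Omega_i,L_i,\p_{x_i}$, and time derivatives are computed from the system. If $\e$ is small enough, then \eqref{V}--\eqref{M} has a unique global classical solution, and the following hold for $t\ge0$.

\textup{(i) Decay.} Uniformly in the integer $p\ge1$,
\[
|\p^kF|\lesssim\e\tau^{-1}\sigma^{-1-k}\quad(k\le N-6),\qquad
\Big|\int\p^k(f^p)\,dv\Big|^{1/p}\lesssim\e\tau^{-(3+k)/p}\quad(k\le N-7).
\]

\textup{(ii) High order energy.} For all $|\alpha|\le N$,
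\[
\|z^{50N}Z^\alpha f(t)\|_{L^2}\lesssim\e(1+t)^\delta,\qquad\|\Gamma^\alpha F(t)\|_{L^2}\lesssim\e .
\]
The energies $E^f_{\rm high}$ and $E^{eb}_{\rm high}$ of \cite{W}, recalled in Section \ref{s:last}, are also $O(\e(1+t)^\delta)$.

\textup{(iii) Scattering.} There are solutions $F^\lin$ of the vacuum Maxwell equations and $f^\lin$ of the free transport equation such that $\|(F-F^\lin)(t)\|_{H^N}\lesssim\e(1+t)^{-1/2+\delta}$ and
\begin{equation}\label{scat}
\sum_{k+|\gamma|<N}\Big\|(v^0)^{20N}\nabla_v^k\int Z^\gamma(f-f^\lin)\,dx\Big\|_{L^2_v}\lesssim\e(1+t)^{-1+\delta}.
\end{equation}
\end{theorem}

\begin{remark}
The hypothesis is that of \cite{W}, where (i) is stated for $k\le10$ and $k\le N-20$ respectively, with $1+t$ in place of $\tau$. Two conventions deserve mention.

First, the density bound in \cite{W} is written with $|f|^p$. This equals $f^p$ for a density $f_0\ge0$, and for any $f_0$ if $p$ is even. In the remaining case $|f|^p$ need not be smooth.

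Second, the scattering ``in a lower regularity space'' of \cite{W} refers to its low order energy. That energy sees $f$ only through the spatial averages in \eqref{scat}. Convergence of $f(t,x+t\hat v,v)$ itself is not to be expected, because the trajectories acquire a logarithmic correction \cite{B25,Br}.
\end{remark}

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{s:pre} proves three linear estimates.
\item Section \ref{s:vf} collects the algebra of the vector fields.
\item Section \ref{s:set} reduces the theorem to one proposition for each equation.
\item Section \ref{s:em} treats the field, and Sections \ref{s:low} and \ref{s:high} the distribution function.
\item Section \ref{s:last} deduces scattering and the bounds on the energies of \cite{W}.
\end{itemize}

\section{Preliminaries}\label{s:pre}

Implicit constants may depend on $\delta$, but not on $\e$, on $p$, or on the small number $\kappa$ chosen below. Norms are taken at fixed time, in $x$ or in $(x,v)$. We put
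\[
T_0=\p_t+\hat v\cdot\nabla_x,\qquad T_F=T_0+K_F,\qquad D_i=\p_{v_i}+t(\p_{v_i}\hat v)\cdot\nabla_x .
\]
At fixed time, $\cD=(\nabla_x,D)$ is the gradient in the coordinates $(y,v)$. Hence Sobolev's inequality in $\R^6$ gives, for each fixed $b$,
\begin{equation}\label{sob}
\|z^bh\|_{L^\infty}\lesssim\sum_{k\le4}\|z^b\cD^kh\|_{L^2}.
\end{equation}
Since $1-|\hat v|\ge\frac12(v^0)^{-2}$ and $t(1-|\hat v|)\le t-|x|+|y|$, we have $t\lesssim(v^0)^2(\sigma+|y|)$. Also $\tau\lesssim t+z$ and $v^0\lesssim z^{1/10}$. Therefore
\begin{equation}\label{trade}
\tau\lesssim z^2\sigma .
\end{equation}

\begin{lemma}[Decay of averages]\label{avg}
Let $h$ be smooth and integrable in $v$, with $T_0h=\nabla_v\cdot R$. Suppose that
\[
|h(0)|\le Az^{-3N},\qquad |R|+|DR|\le A(1+t)^{-3/2}z^{-3N}.
\]
Then $|J(h)|\lesssim A\tau^{-3}(\sigma/\tau)^N$.
\end{lemma}

\begin{proof}
Fix $(t,x)$ with $t>0$, and write $a^*(s,v)=a(s,x-(t-s)\hat v,v)$. Then $z^*(s,v)=z(t,x,v)$, and the chain rule gives
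\[
(\p_{v_i}a)^*=\frac st\,\p_{v_i}(a^*)+\Big(1-\frac st\Big)(D_ia)^* .
\]
Insert this in $h(t,x,v)=h^*(0,v)+\int_0^t(\nabla_v\cdot R)^*ds$, multiply by $(1,\hat v)$ and integrate by parts in $v$. With \eqref{trade} we obtain
\[
|J(h)|\lesssim\int|h^*(0,v)|\,dv+\int_0^t\!\!\int(|R|+|DR|)^*\,dv\,ds\lesssim A\Big(\frac\sigma\tau\Big)^N\int z^{-4}dv .
\]
Finally $\tau^3\int z^{-4}dv\lesssim\int z^{-1}dv+t^3\int z^{-4}dv\lesssim1$. In the last integral we used the change of variables $t^3dv=(v^0)^5dy$ and the bound $(v^0)^5\lesssim z^{1/2}$.
\end{proof}

If $(s,x')$ lies on the backward light cone of $(t,x)$, then by the triangle inequality $\tau'=1+s+|x'|$ satisfies
\begin{equation}\label{cone}
\sigma\le\tau'\le\tau,\qquad 2(t-s)\ge\tau-\tau' .
\end{equation}

\begin{lemma}[Pointwise decay of waves]\label{kir}
Let $a\in\{1,2\}$. If $|\Box\phi|\le\tau^{-a-2}$, and $|\phi|+\tau|\p\phi|\le\tau^{-a}$ at $t=0$, then $|\phi|\lesssim(\tau\sigma)^{-a/2}$.
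\end{lemma}

\begin{proof}
Kirchhoff's formula gives
\[
|\phi(t,x)|\lesssim\fint_{|x'-x|=t}(|\phi|+t|\p\phi|)(0,x')+\int_0^t(t-s)\fint_{|x'-x|=t-s}|\Box\phi|(s,x')\,ds .
\]
Split the cone into the pieces $r\le\tau'<2r$, where $r=\sigma,2\sigma,4\sigma,\dots$ and $r\le\tau$. Such a piece lies in $s\le2r$, and occupies a fraction $O(r^2/\tau^2)$ of each sphere. Indeed, this is trivial if $r>\tau/4$. Otherwise its area is $O(r^2)$, while the sphere has radius at least $\tau/4$ by \eqref{cone}. The piece therefore contributes $O(r^{1-a}/\tau)$ to each term. The sum over $r$ is $O(1/(\tau\sigma))$ if $a=2$, and $O(\tau^{-1}\log(2\tau/\sigma))$ if $a=1$.
\end{proof}

\begin{lemma}[Energy away from the cone]\label{huy}
If $G=(E,B)$ solves \eqref{M} with source $J$, then for $U\ge1$
\[
\|G(t)\|_{L^2(\sigma>U)}\lesssim\|G(0)\|_{L^2(\tau>U)}+\int_0^t\|J(s)\|_{L^2(\tau>U)}\,ds .
\]
\end{lemma}

\begin{proof}
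Equations \eqref{M} imply
\begin{equation}\label{waveF}
\Box E=-4\pi(\p_tj+\nabla\rho),\qquad\Box B=4\pi\nabla\times j .
\end{equation}
Let $W(t)=|\nabla|^{-1}\sin(t|\nabla|)$. Duhamel's formula and an integration by parts in time give
\begin{align*}
E(t)&=W'(t)E(0)+\nabla\times W(t)B(0)-4\pi\int_0^t\big(W'(t-s)j+\nabla W(t-s)\rho\big)ds,\\
B(t)&=W'(t)B(0)-\nabla\times W(t)E(0)+4\pi\int_0^t\nabla\times W(t-s)j\,ds .
\end{align*}
The operators $W'(r)$ and $\nabla W(r)$ have norm at most one on $L^2$, and their kernels are supported on the sphere of radius $r$. By \eqref{cone}, data and sources in $\{\tau\le U\}$ do not influence $\{\sigma>U\}$.
\end{proof}

\section{Vector fields for the relativistic Vlasov--Maxwell system}\label{s:vf}

To each $\Gamma$ we attach an operator $\cL$ on fields $G=(E,B)$. It is $\p$ for the translations and $S+1$ for the scaling, and
\[
\cL_{\Omega_i}G=\Omega_iG-(e_i\times E,\ e_i\times B),\qquad\cL_{L_i}G=L_iG+(e_i\times B,\ -e_i\times E).
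\]
We abbreviate $G^\alpha=\cL^\alpha G$, $h^\alpha=Z^\alpha h$, and $|Zh|=\sum_{|\alpha|=1}|h^\alpha|$. The components of the $G^\alpha$, $|\alpha|\le k$, and those of the $\Gamma^\alpha G$, $|\alpha|\le k$, are constant linear combinations of each other.

The next lemma expresses the symmetries of the system. It is well known; see \cite[\S2]{B25}.

\begin{lemma}\label{comm}
\textup{(a)} If $G$ solves \eqref{M} with source $J(h)$, then $G^\alpha$ solves \eqref{M} with source $J(\tilde h)$, where $\tilde h$ is a constant linear combination of the $h^\gamma$, $|\gamma|\le|\alpha|$.

\textup{(b)} Let $F$ be any smooth field and $T_Fh=0$. Then
\begin{equation}\label{commV}
T_0h^\alpha=-\sum K_{F^\beta}h^\gamma=\nabla_v\cdot R_\alpha,\qquad R_\alpha:=-\sum(E^\beta+\hat v\times B^\beta)h^\gamma ,
\end{equation}
where the sums run over all splittings of $\alpha$ into complementary subwords $\beta,\gamma$.
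\end{lemma}

\begin{proof}
Write $J(h)=(\rho,j)$. Integration by parts in $v$ gives
\begin{equation}\label{commJ}
J(\tilde\Omega_ih)=\Omega_iJ(h)-(0,\ e_i\times j),\qquad J(\tilde L_ih)=L_iJ(h)-(j_i,\ \rho e_i),
\end{equation}
and $J$ commutes with $\p$ and $S$. Substitution in \eqref{M} shows that $\cL G$ has source $J(Zh)$ if $Z\ne S$, and $J(Sh+2h)$ if $Z=S$. This proves (a).

For (b), let $Z'=Z$ if $Z\neq S$, and $S'=S+1$. A direct computation gives
\[
Z'(v^0T_0h)=v^0T_0Zh,\qquad Z'(v^0K_Gh)=v^0K_{\cL G}h+v^0K_GZh .
\]
For the boosts the second formula uses $v_iE-(v\cdot E)e_i=-v\times(e_i\times E)$. Apply these rules repeatedly to $v^0T_Fh=0$, and note that $\nabla_v\cdot(\hat v\times B)=0$.
\end{proof}

\begin{lemma}[The null structure]\label{null}
Identity \eqref{key} holds for every field, and \eqref{waveQ} for every solution of \eqref{M}. In particular,
\begin{equation}\label{force}
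|K_Gh|\lesssim\frac{|G|+|Q(G)|}{v^0}\,|Zh|,\qquad |K_Gh|\lesssim|G|\big(|Zh|+\tau|\p h|\big).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{key}, add the two identities
\begin{align*}
E\cdot\tilde L&=(x\cdot E)\p_t+tE\cdot\nabla_x+v^0E\cdot\nabla_v,\\
-B\cdot\tilde\Omega&=(x\times B)\cdot\nabla_x+(v\times B)\cdot\nabla_v .
\end{align*}
Both bounds in \eqref{force} follow. For \eqref{waveQ}, use \eqref{M} in
\begin{align*}
\Box(x\cdot E)&=x\cdot\Box E-2\nabla\cdot E,\\
\Box(tE+x\times B)&=t\Box E+x\times\Box B+2(\p_tE-\nabla\times B).\qedhere
\end{align*}
\end{proof}

\begin{lemma}
For $k\le N$, and with $R_\alpha$ as in \eqref{commV},
\begin{gather}
\sigma^k|\p^kG|\lesssim\sum_{|\alpha|\le k}|G^\alpha|,\qquad\sigma^k|\p^kJ(h)|\lesssim\sum_{|\alpha|\le k}|J(h^\alpha)|,\label{gain}\\
|\cD^kh|\lesssim z^k\sum_{|\alpha|\le k}|h^\alpha|,\qquad|\cD^kR_\alpha|\lesssim z^k\sum_{|\beta|+|\gamma|\le|\alpha|+k}|F^\beta||h^\gamma| .\label{DZ}
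\end{gather}
\end{lemma}

\begin{proof}
We have
\[
(t^2-|x|^2)\p_t=tS-x\cdot L,\qquad(t^2-|x|^2)\nabla_x=tL-xS+x\times\Omega .
\]
Where $\sigma\ge2$, the derivatives of order $l$ of $(t,x)/(t^2-|x|^2)$ are $O(\sigma^{-1-l})$. By induction $\sigma^k|\p^k\phi|\lesssim\sum_{|\alpha|\le k}|\Gamma^\alpha\phi|$, which is trivial where $\sigma\le2$. With \eqref{commJ} this gives \eqref{gain}.

Next,
\[
v^0D_i=\tilde L_i-y_i\p_t-\hat v_i(S-y\cdot\nabla_x).
\]
So $D_i$ is a combination of the $Z$ whose coefficients, with all their $\cD$ derivatives, are $O(z)$. This gives the first bound in \eqref{DZ}. The second follows because each $Z^\alpha\hat v$ is a polynomial in $\hat v$.
\end{proof}

\section{Set-up of the energy estimate}\label{s:set}

\subsection{The initial data}
Until Section \ref{s:last} we use only two consequences of \eqref{hyp}: at $t=0$, for $k\le N$ and $U\ge1$,
\begin{equation}\label{data}
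\|z^{60N}\nabla_{x,v}^kf_0\|_{L^2}\lesssim\e,\qquad\|\tau^k\nabla^kF_0\|_{L^2(\tau>U)}\lesssim\e U^{-1/2}.
\end{equation}
The first is immediate. For the second, let $\phi=\Gamma^\alpha F(0)$, where $\Gamma^\alpha$ is a product of at most $N$ of the fields $S,\Omega_i,\p_{x_i}$, all tangent to $t=0$. Split $\phi=\phi_1+\phi_2$ smoothly into frequencies below and above $1/U$. The $X_0$ and $X_1$ bounds and Plancherel's theorem give
\[
\|\phi_1\|_{L^2}\lesssim\e U^{-1/2},\qquad\|x\phi_2\|_{L^2}\lesssim\e U^{1/2}.
\]
With the $L^2$ bound for $U\le2$, we get $\|\phi\|_{L^2(\tau>U)}\lesssim\e U^{-1/2}$. Now use the first part of \eqref{gain} at $t=0$, where $\sigma=\tau$ and the formula for $\nabla_x$ involves only $S$ and $\Omega$.

Mollification in $x$ and $v$ preserves \eqref{data} and the divergence equations. We assume that the data have been mollified, and remove this assumption in Section \ref{s:proof}.

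\subsection{The norm of the field}
Let $n=N-6$ and $\eta=\delta/(N+2)$, and define
\begin{align*}
\|F\|_*={}&\sum_{|\alpha|\le n}\sup_{t\ge0,\,x}\Big(\tau\sigma|F^\alpha|+(\tau\sigma)^{1/2}|Q(F^\alpha)|\Big)\\
&+\sum_{n<|\alpha|\le N}\ \sup_{t\ge0,\,U\ge1}U^{1/2-|\alpha|\eta}\|F^\alpha(t)\|_{L^2(\sigma>U)} .
\end{align*}
The theorem rests on two statements about linear equations.

\begin{proposition}\label{PV}
There is $\kappa\in(0,1)$, depending only on $\delta$, with the following property. Let $F$ be any smooth field with $\|F\|_*\le\kappa$, and let $T_Ff=0$, $f(0)=f_0$. Then
\begin{align}
\|z^{50N}f^\alpha\|_{L^2}&\lesssim\e(1+t)^\delta&&|\alpha|\le N,\label{a}\\
\|z^{50N}F^\beta f^\gamma\|_{L^2}&\lesssim\e(1+t)^{-2+\delta}&&|\beta|+|\gamma|\le N,\label{b}\\
\|\tau^{3/2}J(f^\alpha)\|_{L^2}&\lesssim\e(1+t)^{k\eta}&&|\alpha|\le k,\ \ n<k\le N,\label{c}\\
|J(f^\alpha)|&\lesssim\e\tau^{-3}(\sigma/\tau)^N&&|\alpha|\le n+1,\label{d}\\
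|J(Z^\alpha(f^p))|&\le(C\e)^p\tau^{-3}(\sigma/\tau)^N&&|\alpha|<n,\ \ p\ge1,\label{e}\\
\|\tau^{N+1}\p^kJ(f)(0)\|_{L^2}&\lesssim\e&&k\le N.\label{f}
\end{align}
\end{proposition}

Here $f$ and $J(f)$ are smooth. Indeed, for $(t,x)$ in a compact set the characteristic flow has bounded derivatives of every order, and changes $v$ by a bounded amount. Since $\p_t\rho+\nabla\cdot j=0$, the system \eqref{M} with source $J(f)$ and data $F_0$ has a smooth solution $F'$.

\begin{proposition}\label{PM}
In this situation $\|F'\|_*\lesssim\e$.
\end{proposition}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}
Put $F_{(0)}=0$ and $F_{(m+1)}=F_{(m)}'$, and let $f_{(m)}$ be the solution of the Vlasov equation in the field $F_{(m)}$. If $\e\ll\kappa$, then by induction $\|F_{(m)}\|_*\lesssim\e$ and $\|F_{(m)}\|_*\le\kappa$. So every pair $(f_{(m)},F_{(m)})$ obeys \eqref{a}--\eqref{f}.

To compare two pairs, suppose that $T_{F_i}f_i=0$ for $i=1,2$, that $f_1$ obeys \eqref{a}, and that $F_2$ is bounded. For $t\le T$, \eqref{sob} and \eqref{DZ} give $|\nabla_vf_1|\lesssim\tau|Zf_1|\le C_T(v^0)^{-4}$. Put $d(t)=\|(v^0)^2(f_2-f_1)(t)\|_{L^2}$. The equation $T_{F_2}(f_2-f_1)=-K_{F_2-F_1}f_1$ and the energy inequality for \eqref{M} give
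\begin{align*}
d(t)&\le C_T\Big(d(0)+\int_0^t\|F_2-F_1\|_{L^2}\,ds\Big),\\
\|(F_2'-F_1')(t)\|_{L^2}&\le\|(F_2'-F_1')(0)\|_{L^2}+C\int_0^td(s)\,ds .
\end{align*}
Hence the iterates converge in $L^2$, locally uniformly in time. The same inequalities give convergence as the mollification is removed. They also give uniqueness among solutions for which $\|F\|_{L^2\cap L^\infty}+\|(v^0)^2f\|_{L^2}$ is locally bounded in time.

By the uniform bounds, the derivatives of order less than $n$ converge locally uniformly, and those of order at most $N$ converge weakly. In each product $F^\beta f^\gamma$ with $|\beta|+|\gamma|\le N$, one factor is of the first kind. The limit is therefore a global classical solution. It satisfies $\|F\|_*\lesssim\e$, the bounds \eqref{a}--\eqref{e}, and the commuted equations up to order $N$ in the sense of distributions.

Part (i) now follows from \eqref{gain}, applied to $F$ and to \eqref{e}. The two displayed bounds in (ii) follow from \eqref{a} and $\|F\|_*\lesssim\e$, since $\|(\tau\sigma)^{-1}\|_{L^2_x}\lesssim1$. The remaining assertions are derived from \eqref{a}--\eqref{c} in Section \ref{s:last}. \qed

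\section{Estimates for the electromagnetic field}\label{s:em}

\begin{proof}[Proof of Proposition \ref{PM}]
By \eqref{M}, $\p^kF'$ is a constant linear combination of $\nabla_x^kF'$ and $\p^{k-1}j$. So \eqref{data} and \eqref{f} give, at $t=0$,
\begin{equation}\label{dataF}
\|\tau^k\p^kF'\|_{L^2(\tau>U)}\lesssim\e U^{-1/2}\quad(k\le N),\qquad|\p^kF'|\lesssim\e\tau^{-2-k}\quad(k\le N-2).
\end{equation}
The second bound follows from the first by Sobolev's inequality on the ball $B(x,\tau/2)$.

Let $G=(F')^\alpha$, and let $\tilde J$ be its source, as given by Lemma \ref{comm}(a). Note that $G$ is a sum of derivatives $\p^kF'$, $k\le|\alpha|$, multiplied by polynomials in $(t,x)$ of degree at most $k$.

Suppose that $|\alpha|\le n$. By \eqref{d} and \eqref{gain}, $|\tilde J|+\tau|\p\tilde J|\lesssim\e\tau^{-3}$. Hence, by \eqref{waveF} and \eqref{waveQ},
\[
|\Box G|\lesssim\e\tau^{-4},\qquad|\Box Q(G)|\lesssim\e\tau^{-3}.
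\]
At $t=0$, \eqref{dataF} gives
\[
|G|+\tau|\p G|\lesssim\e\tau^{-2},\qquad|Q(G)|+\tau|\p Q(G)|\lesssim\e\tau^{-1}.
\]
Apply Lemma \ref{kir} to $G$ with $a=2$, and to $Q(G)$ with $a=1$.

Suppose that $n<|\alpha|\le N$. By Lemma \ref{huy}, \eqref{dataF} and \eqref{c},
\[
\|G(t)\|_{L^2(\sigma>U)}\lesssim\e U^{-1/2}+\e\int_0^\infty(U+s)^{-3/2+|\alpha|\eta}ds\lesssim\e U^{-1/2+|\alpha|\eta}.\qedhere
\]
\end{proof}

\section{Low order estimates for the distribution function}\label{s:low}

In this section and the next, $F$ is smooth and $\|F\|_*\le\kappa$. Define the weight $w$ by
\[
T_Fw=0,\qquad w(0)=z(0).
\]
Thus $w\ge1$ is constant along the characteristics $\dot X=\hat V$, $\dot V=E+\hat V\times B$. The characteristic flow preserves Lebesgue measure.

\begin{lemma}\label{char}
If $\kappa$ is small, then $\tau\lesssim w^2\sigma$ and $z\lesssim w\log(2+t)$. Along every characteristic, the function $\lambda$ in \eqref{lambda} satisfies
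\begin{equation}\label{loglam}
\int_s^t\lambda\lesssim\log\frac{2w(1+t)}{1+s},\qquad0\le s\le t .
\end{equation}
\end{lemma}

\begin{proof}
Let $u=t-|X|$ and $u_+=\max(u,0)$. Then
\[
\dot u\ge\tfrac12(V^0)^{-2},\qquad u(0)\ge-w,\qquad|V(0)|\le w^{1/10}.
\]
As long as $|V|\le2w^{1/10}$ we have $t\le10w^{1/5}(w+u)$, and so
\begin{equation}\label{tu}
\tau\le1+w+2t\lesssim w^2(1+u_+)\le w^2\sigma .
\end{equation}
Consequently
\[
|\dot V|\lesssim\kappa\tau^{-1}\sigma^{-1/20}\lesssim\kappa w^{1/10}(1+t)^{-21/20}.
\]
For small $\kappa$ this improves the bound on $|V|$. Both that bound and \eqref{tu} therefore hold for all time. Next,
\[
\int_s^t\frac{dt'}{(V^0)^2\sigma}\le2\int_{u(s)}^{u(t)}\frac{du}{1+|u|}\le2\log(1+w)+2\log\frac{1+t}{1+u_+(s)},
\]
and \eqref{tu} at time $s$ gives \eqref{loglam}. Finally,
\[
\Big|\frac d{dt}(X-t\hat V)\Big|\le\frac{t|\dot V|}{V^0}\lesssim\frac1{V^0\sigma}\le V^0\lambda\lesssim w^{1/10}\lambda .
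\]
Integrating and using \eqref{loglam}, we get $|X-t\hat V|\lesssim w\log(2+t)$.
\end{proof}

For a solution of $T_Fh=0$ and $k\le N$, put
\[
\Phi_k=\sum_{|\alpha|\le k}|h^\alpha|,\qquad\Psi_k=\sum_{|\beta|>n,\ |\beta|+|\gamma|\le k}|K_{F^\beta}h^\gamma| .
\]
In \eqref{commV}, move the term with $\beta$ empty to the left. Estimate the terms with $1\le|\beta|\le n$ by the first bound in \eqref{force} and by \eqref{lambda}. This gives
\[
|T_F\Phi_k|\le C\kappa\lambda\Phi_k+C\Psi_k .
\]
We now fix $\kappa\ll\eta$. By \eqref{loglam} and Gr\"onwall's inequality, along every characteristic
\begin{equation}\label{master}
\Phi_k(t)\lesssim w(1+t)^\eta\Big(\Phi_k(0)+\int_0^t(1+s)^{-\eta}\Psi_k(s)\,ds\Big).
\end{equation}
This is the only place where the improved decay of $Q$ is used.

To control $\Phi_k(0)$, use the equation to remove time derivatives from $h$. At $t=0$, the derivative $\nabla_{t,x,v}^kh$ is then a sum of terms
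\begin{equation}\label{init}
c(v)\,\p^{k_1}F\cdots\p^{k_r}F\ \nabla_{x,v}^{k_0}h(0),\qquad k_0+\dots+k_r\le k,\quad r\ge0,
\end{equation}
with $c$ bounded. Moreover $\Phi_k\lesssim z^k\sum_{l\le k}|\nabla_{t,x,v}^lh|$ at $t=0$.

\begin{lemma}\label{low}
Let $m\in\{6N,60N\}$ and $T_Fh=0$. Suppose that $|\nabla_{x,v}^kh(0)|\le Az^{-m}$ for $k\le n$. Then
\begin{gather}
|h^\alpha|\lesssim A(1+t)^\eta w^{N-m}\quad(|\alpha|\le n),\qquad|\p h|\lesssim Aw^{N-m},\label{low1}\\
|J(h^\alpha)|\lesssim A\tau^{-3}(\sigma/\tau)^N\quad(|\alpha|<n).\label{low2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{init}, $\Phi_n(0)\lesssim Aw^{n-m}$. Since $\Psi_n=0$, \eqref{master} gives
\[
\Phi_n\lesssim A(1+t)^\eta w^{n+1-m}.
\]
Next, $T_F\p h=-K_{\p F}h$, and $|\p F|\lesssim\tau^{-1}\sigma^{-2}$ by \eqref{gain}. So \eqref{force} and Lemma \ref{char} give
\[
|T_F\p h|\lesssim\sigma^{-2}\Phi_n\lesssim A(1+t)^{-2+\eta}w^{n+5-m}.
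\]
This is integrable in time, which proves \eqref{low1}.

For $|\beta|\le n$ we have $|F^\beta|\lesssim w^2(1+t)^{-2}$. Hence, for $|\alpha|<n$, \eqref{DZ} and Lemma \ref{char} give
\[
|R_\alpha|+|DR_\alpha|\lesssim Az(1+t)^{-2+\eta}w^{-5N}\lesssim A(1+t)^{-3/2}z^{-3N}.
\]
Lemma \ref{avg} now yields \eqref{low2}.
\end{proof}

We apply the lemma to three solutions. By \eqref{data} and \eqref{sob}, it applies to $h=f$ with $m=60N$ and $A=C\e$. It applies to $h=f^p$ with the same $m$ and $A=p^N(C\e)^p$, which proves \eqref{e}. It also applies to $h=w^{-6N}$ with $m=6N$, and gives
\begin{equation}\label{wavg}
\int w^{-6N}dv\lesssim\tau^{-3}(\sigma/\tau)^2 .
\end{equation}

\section{The high order energy estimate}\label{s:high}

We complete the proof of Proposition \ref{PV}. From now on $h=f$.

\smallskip\noindent$\bullet$ \emph{The initial energy.}
Let $k\le N$ in \eqref{init}. If $k_1,\dots,k_r\le n$, all the field factors are bounded. Otherwise exactly one of them has order greater than $n$, and $k_0\le5$. That factor is bounded in $L^2_x$, and $|\nabla^{k_0}f_0|\lesssim\e z^{-60N}$. In both cases we obtain
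\[
\|z^{59N}\nabla_{t,x,v}^kf(0)\|_{L^2}\lesssim\e .
\]
This implies \eqref{f}, and $\|w^{58N}\Phi_N(0)\|_{L^2}\lesssim\e$.

\smallskip\noindent$\bullet$ \emph{The top order field.}
Let $n<|\beta|\le N$. We have $\tau^{-1}(\sigma/\tau)^2\le(1+t)^{-3}\min(\sigma,1+t)^2$. So \eqref{wavg} and the definition of $\|F\|_*$ give
\begin{equation}\label{top}
\|\tau F^\beta w^{-3N}\|_{L^2_{x,v}}^2\lesssim(1+t)^{-3}\int_0^{1+t}U\|F^\beta\|^2_{L^2(\sigma>U)}\,dU\lesssim(1+t)^{-2+2|\beta|\eta}.
\end{equation}

\smallskip\noindent$\bullet$ \emph{The energy.}
Let $n<k\le N$. Every term of $\Psi_k$ has $|\gamma|\le5$. By the second bound in \eqref{force} and by \eqref{low1},
\[
|K_{F^\beta}f^\gamma|\lesssim\e(1+t)^{|\gamma|\eta}\,\tau|F^\beta|\,w^{-59N}.
\]
When $\gamma$ is empty, we have used that $\p f$ does not grow and that $(1+t)^\eta\le\tau$. Now \eqref{top} gives
\[
\|w^{56N}\Psi_k\|_{L^2}\lesssim\e(1+t)^{-1+k\eta}.
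\]
Multiply \eqref{master} by $w^{55N}$ and take the $L^2$ norm. Since the flow preserves measure and $k\ge2$, Minkowski's inequality gives
\begin{equation}\label{energy}
\|w^{55N}\Phi_k(t)\|_{L^2}\lesssim\e(1+t)^\eta\Big(1+\int_0^t(1+s)^{-1+(k-1)\eta}ds\Big)\lesssim\e(1+t)^{k\eta}.
\end{equation}

\smallskip\noindent$\bullet$ \emph{Conclusion.}
By Lemma \ref{char}, $z^{50N}\lesssim(1+t)^\eta w^{50N}$. So \eqref{energy} implies \eqref{a}. It also implies \eqref{b} when $|\beta|\le n$, because then $|F^\beta|\lesssim w^2(1+t)^{-2}$. When $|\beta|>n$, \eqref{b} follows from \eqref{low1} and \eqref{top}.

By \eqref{wavg} and the Cauchy--Schwarz inequality,
\[
\tau^3|J(f^\alpha)|^2\lesssim\int w^{6N}|f^\alpha|^2dv .
\]
Thus \eqref{energy} implies \eqref{c}.

Finally, let $|\alpha|\le n+1=N-5$. By \eqref{sob}, \eqref{DZ}, \eqref{a} and \eqref{b},
\[
|f^\alpha(0)|\lesssim\e z^{-3N},\qquad|R_\alpha|+|DR_\alpha|\lesssim\e(1+t)^{-2+\delta}z^{-3N}.
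\]
Lemma \ref{avg} gives \eqref{d}. This proves Proposition \ref{PV}. \qed

\section{Scattering and the energy functionals of \cite{W}}\label{s:last}

In this section $(f,F)$ is the solution constructed in Section \ref{s:proof}.

\subsection{Scattering}
Let $e^{t\mathcal M}$ be the unitary group on $H^N$ generated by $\mathcal M(E,B)=(\nabla\times B,-\nabla\times E)$. By \eqref{c}, $\|J(f)\|_{H^N}\lesssim\e(1+t)^{-3/2+\delta}$. Therefore
\[
F^\lin(t)=F(t)-4\pi\int_t^\infty e^{(t-s)\mathcal M}(j(s),0)\,ds
\]
solves $\p_tF^\lin=\mathcal MF^\lin$ and obeys the bound in (iii). Its divergences are constant in time and tend to zero, so they vanish.

Write $\bar h=\int h\,dx$. Then $\nabla_v\bar h=\overline{Dh}$, and $\|(v^0)^b\bar h\|_{L^2_v}\lesssim\|z^{b+2}h\|_{L^2}$. For $c\in\{1,t,x_i\}$, \eqref{commV} gives $\overline{cT_0f^\gamma}=\nabla_v\cdot\overline{cR_\gamma}$. The function $c$ and its $D$ derivatives are $O((1+t)z)$. So by \eqref{DZ} and \eqref{b},
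\begin{equation}\label{bar}
\|(v^0)^{30N}\nabla_v^k\,\overline{cT_0f^\gamma}\|_{L^2_v}\lesssim\e(1+t)^{-1+\delta},\qquad k+|\gamma|<N,
\end{equation}
with one more power of decay when $c=1$.

Since $\p_t\bar f=\overline{T_0f}$, the average $\bar f$ has a limit $P(v)$. Fix $\chi\in C_c^\infty(\R^3)$ with $\int\chi=1$, and put
\[
f^\lin=\chi(x-t\hat v)P(v).
\]
The terms of \eqref{scat} with $\gamma$ empty then satisfy the stated bound, even with the weight $(v^0)^{30N}$.

Each $Z$ has the form $cT_0+a\cdot\nabla_x+b(v)\cdot\nabla_v$. Here $c\in\{0,1,t,x_i\}$, $\nabla_x\cdot a\in\{0,3,-\hat v_i\}$, and $b$ and its derivatives are $O(v^0)$. Hence
\[
\overline{Zh}=\overline{cT_0h}-(\nabla_x\cdot a)\bar h+b\cdot\nabla_v\bar h .
\]
Apply this to $h=(f-f^\lin)^\gamma$, for which $T_0h=T_0f^\gamma$, and use \eqref{bar}. Induction on $|\gamma|$ proves \eqref{scat}, with a loss of one power of $v^0$ at each step.

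\subsection{The energy functionals}
We recall the definitions from \cite[\S4]{W}, and check that both energies are controlled by \eqref{a} and \eqref{b}.

The energy $E^f_{\rm high}$ is a sum of norms $\|\omega\Lambda^\beta f^\alpha\|_{L^2}$ with $|\alpha|+|\beta|\le N$. The weights satisfy
\[
\omega\lesssim(1+|y|^2+(y\cdot v)^2+|v|^{20})^{20N}(v^0)^{2N}\lesssim z^{45N}.
\]
Each $\Lambda$ is a vector field in the coordinates $(y,v)$. Its coefficients are sums of products of functions of $v$ that are bounded with all derivatives, linear functions of $(y,v)$ or a smooth truncation of $y\cdot v+\sqrt{|y|^2+(y\cdot v)^2}$. Their derivatives of order $l$ are therefore $O(z^{2+l})$. By \eqref{DZ},
\[
|\Lambda^\beta f^\alpha|\lesssim z^{3N}\sum_{|\gamma|\le N}|f^\gamma|,
\]
and \eqref{a} gives $E^f_{\rm high}\lesssim\e(1+t)^\delta$.

To define $E^{eb}_{\rm high}$, let $\phi$ be a component of $\Gamma^\alpha F$, with $\Gamma^\alpha$ as in \eqref{hyp}. Use Lemma \ref{comm} and \eqref{waveF}, and remove the time derivative from the current by \eqref{commV}. This gives
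\[
\Box\phi=\sum_{|\gamma|\le|\alpha|}\int a_\gamma\cdot\nabla_xf^\gamma\,dv+\sum_{|\beta|+|\gamma|\le|\alpha|}\int b_{\beta\gamma}\cdot F^\beta f^\gamma\,dv,
\]
with coefficients that are polynomials in $\hat v$. Our argument applies to any representation of this form. With the Fourier transform taken in $x$, put $I[m,q]=e^{it|\xi|}\int m(\xi,v)\hat q(t,\xi,v)\,dv$. The profile and the modified profile are
\[
H=e^{it|\xi|}\big(|\xi|^{-1}\p_t-i\big)\hat\phi,\qquad\tilde H=H-\sum_\gamma I[m_\gamma,f^\gamma],\qquad m_\gamma=\frac{a_\gamma\cdot\xi}{|\xi|(|\xi|-\hat v\cdot\xi)} .
\]
Up to equivalence of norms, $E^{eb}_{\rm high}$ is the sum over $\phi$ of $\|H\|_0+\|\tilde H\|_0+\|\tilde H\|_1$, where
\[
\|H\|_0=\|H\|_{L^2}+\||\xi|H\|_{L^\infty},\qquad\|H\|_1=\sup_{r>0}r^{1/2}\|\nabla_\xi H\|_{L^2(r<|\xi|<2r)} .
\]

Suppose that $|\xi||m|+|\xi|^2|\nabla_\xi m|\lesssim(v^0)^6$. This holds for $m_\gamma$ and for $\nabla_vm_\gamma$. Then
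\[
|I|\lesssim|\xi|^{-1}\Theta,\qquad|\nabla_\xi I|\lesssim\big(|\xi|^{-2}+(1+t)|\xi|^{-1}\big)\Theta,\qquad\Theta:=\int(v^0)^6\Big(|\hat q|+\frac{|\nabla_\xi\hat q|}{1+t}\Big)dv .
\]
Since $|x|\lesssim(1+t)z$, we have $\|\Theta\|_{L^2\cap L^\infty}\lesssim\|z^5q\|_{L^2}$. Using the $L^\infty$ bound for $|\xi|\le1$, and both bounds for $|\xi|\ge1$, we get
\begin{equation}\label{I}
\|I[m,q]\|_0+(1+t)^{-1}\|I[m,q]\|_1\lesssim\|z^5q\|_{L^2}.
\end{equation}

By \eqref{commV} the linear terms cancel in $\p_t\tilde H$, leaving
\[
\p_t\tilde H=\sum I[|\xi|^{-1}b_{\beta\gamma},F^\beta f^\gamma]+\sum I[\nabla_vm_\gamma,R_\gamma].
\]
So \eqref{I} and \eqref{b} give $\|\p_t\tilde H\|_0+\|\p_t\tilde H\|_1\lesssim\e(1+t)^{-1+\delta}$.

At $t=0$, express $\p_t\phi$ by Maxwell's equations for the $F^\beta$. Then $\tilde H(0)$ is a sum of terms $I[m,f^\gamma]$, and of Fourier transforms of the $\Gamma^\beta F(0)$ multiplied by smooth symbols homogeneous of degree zero. By \eqref{I}, \eqref{a} and \eqref{hyp}, both norms of $\tilde H(0)$ are $O(\e)$. Finally, $\|H-\tilde H\|_0\lesssim\e(1+t)^\delta$ by \eqref{I} and \eqref{a}. Hence $E^{eb}_{\rm high}\lesssim\e(1+t)^\delta$, and the proof of Theorem \ref{main} is complete. \qed

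\end{document}
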